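# Infinite traces and Kleisli simulations: a short proof by minimal covers and a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urabe and Hasuo proved that forward Kleisli simulations, and suitably restricted backward ones, are sound for the possibly infinite traces of nondeterministic, probabilistic and partial tree automata. We give a short proof of their theorem, including the existence of the trace semantics and the correctness of forward partial execution. Nondeterminism is handled by taking an inclusion-minimal subset of a finite set. Probability is handled by comparing subsolutions with supersolutions. The proof also replaces totality of a backward simulation by a necessary and sufficient condition for statewise trace inclusion.

## 1. Previous work and what is new

Lynch and Vaandrager [LV] proved that forward simulations, and total image-finite backward simulations, are sound for infinite traces of nondeterministic word automata. Their backward argument uses König's lemma; see also [GV]. Hasuo [H] generalised simulations to Kleisli categories and proved soundness for finite traces. Forward partial execution comes from [UH2].

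Jacobs [J] described nondeterministic infinite traces as the largest solution of a fixed-point equation. Probabilistic infinite traces were constructed by Cîrstea [C] and by Kerstan and König [KK].

Urabe and Hasuo [UH] proved Theorem 1 below. Later work adds acceptance conditions [USH] or moves to categories of sheaves [P]. I know of no proof of the whole theorem other than that of [UH].

The main difficulty is backward soundness, which [UH] proves by retracing the iterative construction of the trace. We prove it from the fixed-point inequalities alone.

| Step | In [UH] | Here |
|---|---|---|
| Nondeterminism | Transfinite iteration, transfinite induction along it, and a pigeonhole lemma for ordinals (4.1, 4.10–4.12) | A minimal subset of a finite set |
| Probability | Continuity along decreasing chains, a greatest fixed point for the mass, a cone and a 2-limit, then separate inductions for maximality and soundness (5.2, 5.3, 5.9) | One random tree, and one induction giving both maximality and soundness |
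| Exceptions | Verification of five axioms (6.1) | A special case of nondeterminism |
| Forward simulation | Another iteration, using continuity along increasing chains (4.5) | One inequality |

Three things are new, to my knowledge:

1. The minimal-cover argument of Section 3. It uses no ordinals, runs, König's lemma or axiom of choice.
2. The derivation of probabilistic maximality and soundness from one comparison principle (Section 4).
3. The exact criterion in Theorem 2(B).

The supporting devices are classical: the Knaster–Tarski argument, the subset construction, Banach iteration for guarded equations, and a cemetery symbol for missing mass. A cemetery also appears in [UH, §5.4] and [USH], where it describes the probability of not aborting.

Beyond elementary measure theory we use only Kolmogorov's extension theorem, which [UH] also uses, in the form given in [S]. The axiomatic statements marked † in [UH] are its route to Theorem 1. We neither use nor reprove them.

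## 2. Setting and statements

### Arrows

An *arrow* $f:X\rightsquigarrow Y$ is a Kleisli arrow for one of three monads.

- **Powerset, $\mathcal P$.** Here $X,Y$ are sets and $f(x)\subseteq Y$. Arrows compose as relations and are ordered by pointwise inclusion.
- **Lift, $\mathcal L$.** The same, but each $f(x)$ has at most one element. The empty set represents the exception.
- **Sub-Giry, $\mathcal G$.** Here $X,Y$ are arbitrary measurable spaces and $f$ is a subprobability kernel. Composition is $(g\circ f)(x)(A)=\int g(y)(A)\,f(x)(dy)$. We write $f\le g$ if $f(x)(A)\le g(x)(A)$ for all $x$ and all measurable $A$.

Functions, measurable in case $\mathcal G$, are regarded as arrows through singletons or Dirac measures.

The *mass* $|f|(x)$ is $f(x)(Y)$ in case $\mathcal G$. In the other cases it is $1$ if $f(x)\neq\emptyset$ and $0$ otherwise. An arrow is *total* if its mass is identically $1$. Clearly

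$$|g\circ f|\le |f|,\quad\text{with equality if } g \text{ is total.}\tag{1}$$

An arrow is *admissible* if it is total and, in case $\mathcal P$, also *image-finite*, meaning that every $f(x)$ is finite. Composites of admissible arrows are admissible.

### Trees

Let $F$ be a polynomial functor, built from the identity and constants by finite products and countable coproducts. In case $\mathcal G$ the constants are standard Borel spaces. Distributing products over coproducts gives

$$FX=\coprod_{m\ge0}\Sigma_m\times X^m ,$$

where the alphabet $\Sigma=\coprod_m\Sigma_m$ is standard Borel in case $\mathcal G$. Letters in $\Sigma_m$ have *arity* $m$. We write elements of $FX$ as $a(x_1,\dots,x_m)$.

The canonical lifting of $F$ to arrows is also written $F$. The arrow $Ff$ sends $a(x_1,\dots,x_m)$ to

$$\{a\}\times f(x_1)\times\dots\times f(x_m),\qquad\text{respectively}\qquad \delta_a\otimes f(x_1)\otimes\dots\otimes f(x_m).$$

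We have $F(g\circ f)=Fg\circ Ff$, by Fubini's theorem in case $\mathcal G$. Both $F$ and composition are monotone.

Let $Z$ be the set of finite and infinite $\Sigma$-labelled trees, in which a node with a label of arity $m$ has $m$ ordered children. In case $\mathcal G$ it carries the σ-algebra generated by the node labels. Let $\alpha:FZ\to Z$ join $m$ trees under a root. Then $\alpha$ is an isomorphism, and $(Z,\alpha^{-1})$ is the usual final $F$-coalgebra.

For $c:X\rightsquigarrow FX$ and $h:X\rightsquigarrow Z$, put

$$\Phi_c(h)=\alpha\circ Fh\circ c .$$

The operator $\Phi_c$ is monotone. Call $h$ a *solution* for $c$ if $h=\Phi_c(h)$, a *subsolution* if $h\le\Phi_c(h)$, and a *supersolution* if $\Phi_c(h)\le h$. Solutions are exactly the Kleisli coalgebra homomorphisms from $c$ to $\alpha^{-1}$.

### Systems

A *system* $\mathcal X=(X,s,c)$ consists of arrows $s:1\rightsquigarrow X$ and $c:X\rightsquigarrow FX$. Let $\mathcal Y=(Y,t,d)$ be another system.

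- A *forward simulation* from $\mathcal X$ to $\mathcal Y$ is an arrow $f:Y\rightsquigarrow X$ with $s\le f\circ t$ and $c\circ f\le Ff\circ d$.
- A *backward simulation* from $\mathcal X$ to $\mathcal Y$ is an arrow $b:X\rightsquigarrow Y$ with $b\circ s\le t$ and $Fb\circ c\le d\circ b$.

The *forward partial execution* of $\mathcal X$ is the system $\mathcal X'=(FX,\ c\circ s,\ Fc)$.

**Theorem 1 (Urabe–Hasuo).** *The following hold for $\mathcal P$, $\mathcal L$ and $\mathcal G$, and for every polynomial $F$.*

1. *Every $c$ has a largest solution $\tau_c$. Define $\operatorname{tr}\mathcal X=\tau_c\circ s$.*
2. *If there is a forward simulation from $\mathcal X$ to $\mathcal Y$, then $\operatorname{tr}\mathcal X\le\operatorname{tr}\mathcal Y$.*
3. *The same conclusion holds if there is an admissible backward simulation from $\mathcal X$ to $\mathcal Y$.*
4. *The same conclusion holds if there is a forward simulation from $\mathcal X'$ to $\mathcal Y$, or an admissible backward simulation from $\mathcal X$ to $\mathcal Y'$.*
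5. *A forward simulation from $\mathcal X$ to $\mathcal Y$ yields one from $\mathcal X'$ to $\mathcal Y$. If $d$ is admissible, an admissible backward simulation from $\mathcal X$ to $\mathcal Y$ yields one from $\mathcal X$ to $\mathcal Y'$.*

This collects Theorems 4.3, 4.4, 4.8, 4.14, 5.3, 5.4, 5.7, 5.12 and §§6.1–6.3 of [UH], under the same hypotheses. In Section 5 we deduce it from the following statement.

**Theorem 2.** *In each of the three cases:*

**(A)** *Every $c:X\rightsquigarrow FX$ has a solution $\tau_c$ that lies above every subsolution.*

**(B)** *Let $d:Y\rightsquigarrow FY$, and let $b:X\rightsquigarrow Y$ satisfy $Fb\circ c\le d\circ b$. In case $\mathcal P$, assume that $b$ is image-finite. Then*

$$\tau_c\le\tau_d\circ b\quad\Longleftrightarrow\quad|\tau_c|\le|b| .$$

The implication $\Rightarrow$ is immediate from (1). It remains to prove (A) and $\Leftarrow$.

## 3. Nondeterminism and exceptions

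Write $x\to a(x_1,\dots,x_m)$ for $a(x_1,\dots,x_m)\in c(x)$, and likewise for other transition arrows. By definition,

$$a(z_1,\dots,z_m)\in\Phi_c(h)(x)\iff\text{there is } x\to a(x_1,\dots,x_m)\text{ with } z_i\in h(x_i)\text{ for all } i.$$

### Proof of (A) for $\mathcal P$

Let $\tau_c$ be the pointwise union of all subsolutions. By monotonicity $\tau_c\le\Phi_c(\tau_c)$. Hence $\Phi_c(\tau_c)$ is also a subsolution, so $\Phi_c(\tau_c)\le\tau_c$. ∎

### Proof of (B) for $\mathcal P$

Assume $|\tau_c|\le|b|$. That is, $b(x)$ is nonempty whenever $\tau_c(x)$ is.

Call $y\in Y$ a *parent* of $a(y_1,\dots,y_m)$ if $y\to a(y_1,\dots,y_m)$. Let $\hat Y$ be the set of nonempty finite subsets of $Y$. Define $\hat d:\hat Y\rightsquigarrow F\hat Y$ by

$$S\to a(S_1,\dots,S_m)\iff\text{every } a(y_1,\dots,y_m)\text{ with all } y_i\in S_i\text{ has a parent in } S.$$

Say that $S\in\hat Y$ *covers* a tree $z$ if $z\in\tau_{\hat d}(S)$. Since $\tau_{\hat d}$ is a solution,

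$$S\text{ covers }a(z_1,\dots,z_m)\iff S\to a(S_1,\dots,S_m)\text{ for some covers } S_i\text{ of } z_i.\tag{2}$$

**Step 1: $b(x)$ covers every $z\in\tau_c(x)$.**

By (A), it suffices to show that $g(S)=\bigcup\{\tau_c(x):b(x)=S\}$ is a subsolution for $\hat d$.

Let $b(x)=S$ and $a(z_1,\dots,z_m)\in\tau_c(x)$. There is a transition $x\to a(x_1,\dots,x_m)$ with $z_i\in\tau_c(x_i)$. Each $S_i=b(x_i)$ is finite and nonempty, and $z_i\in g(S_i)$. The inequality $Fb\circ c\le d\circ b$ gives $S\to a(S_1,\dots,S_m)$, as required.

**Step 2: if $y$ belongs to an inclusion-minimal cover of $z$, then $z\in\tau_d(y)$.**

By (A), it suffices to show that

$$h(y)=\{z: y\text{ belongs to a minimal cover of } z\}$$

is a subsolution for $d$.

Let $y\in S$, where $S$ is a minimal cover of $z=a(z_1,\dots,z_m)$. Take covers $S_i$ of $z_i$ as in (2). Shrinking the finite sets $S_i$ preserves the transition, so we may take them minimal.

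Some $a(y_1,\dots,y_m)$ with all $y_i\in S_i$ has $y$ as a parent. Otherwise every such element would have a parent in $S\setminus\{y\}$. There is at least one such element, even if $m=0$, so $S\setminus\{y\}$ would be nonempty. By (2) it would cover $z$, contradicting minimality.

Thus $y\to a(y_1,\dots,y_m)$ with $z_i\in h(y_i)$ for all $i$, as required.

Now let $z\in\tau_c(x)$. By Step 1, the finite set $b(x)$ contains a minimal cover of $z$. Covers are nonempty, so Step 2 gives $y\in b(x)$ with $z\in\tau_d(y)$. Hence $\tau_c\le\tau_d\circ b$. ∎

### Proof of Theorem 2 for $\mathcal L$

Regard $c$ as a $\mathcal P$-arrow. Each state has at most one transition. By induction on $n$, simultaneously for all $x$, any two trees in $\tau_c(x)$ agree on their first $n$ levels. So $\tau_c(x)$ has at most one element, and $\tau_c$ is an $\mathcal L$-arrow. Every $\mathcal L$-arrow is image-finite, so (A) and (B) follow from the case $\mathcal P$. ∎

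## 4. Probability

We allow trees to record failure. In this larger space every system has a total supersolution, and a supersolution bounds every subsolution of no greater mass.

### Trees with failure leaves

Let $W$ be the space of trees over $\Sigma$ together with one new nullary letter $\bot$. Explicitly, let $U=\{1,2,\dots\}^*$ be the set of addresses. Let $\Lambda=\Sigma\sqcup\{\bot,*\}$, where $*$ has arity $0$ and means "no node here". Then $W$ is the measurable subspace of $\Lambda^U$ defined by the countably many conditions

$$w(\varepsilon)\ne *,\qquad\qquad w(ui)\ne *\iff i\le\operatorname{arity}(w(u)).\tag{3}$$

The space $Z$ is the measurable subspace of trees without $\bot$.

We leave $F$ unchanged. Joining trees under a root is still a measurable map $\alpha:FW\to W$. So $\Phi_c$, subsolutions and supersolutions make sense for arrows $X\rightsquigarrow W$.

Let $j:Z\to W$ be the inclusion. Define $r:W\rightsquigarrow Z$ by $r(w)=\delta_w$ for $w\in Z$ and $r(w)=0$ otherwise, so that $r\circ j=\mathrm{id}$. For $a\in\Sigma$, the tree $a(w_1,\dots,w_m)$ lies in $Z$ exactly when all the $w_i$ do. Hence $j\circ\alpha=\alpha\circ Fj$ and $r\circ\alpha=\alpha\circ Fr$, which give

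$$\Phi_c(j\circ h)=j\circ\Phi_c(h),\qquad \Phi_c(r\circ k)=r\circ\Phi_c(k).\tag{4}$$

### The comparison principle

Let $\mathcal W_n$ be the σ-algebra on $W$ generated by the labels at addresses of length less than $n$. For $h,k:X\rightsquigarrow W$, write $h\le_n k$ if $h(x)(A)\le k(x)(A)$ for all $x$ and all $A\in\mathcal W_n$. Define $=_n$ likewise. Since $\mathcal W_0$ is trivial, $h\le_0k$ means $|h|\le|k|$.

**Lemma 3.**

*(i) If $h\le_nk$, then $\Phi_c(h)\le_{n+1}\Phi_c(k)$.*

*(ii) If $h\le_nk$ for all $n$, then $h\le k$.*

*Proof.* (i) Let $A\in\mathcal W_{n+1}$. For $a\in\Sigma_m$, the set

$$A_a=\{(w_1,\dots,w_m):a(w_1,\dots,w_m)\in A\}$$

belongs to $\mathcal W_n^{\otimes m}$. The number $\Phi_c(h)(x)(A)$ is the $c(x)$-integral of

$$a(x_1,\dots,x_m)\longmapsto\bigl(h(x_1)\otimes\dots\otimes h(x_m)\bigr)(A_a).$$

By Fubini's theorem, this integrand depends only on the restrictions of the $h(x_i)$ to $\mathcal W_n$, and is monotone in each of them.

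(ii) Fix $x$. The measures are finite, so the sets $A$ with $h(x)(A)\le k(x)(A)$ form a monotone class. It contains the generating algebra $\bigcup_n\mathcal W_n$, and therefore every measurable set. ∎

**Lemma 4 (comparison).** *Let $h,k:X\rightsquigarrow W$ be a subsolution and a supersolution for $c$, respectively. If $|h|\le|k|$, then $h\le k$.*

*Proof.* We have $h\le_0k$. If $h\le_nk$, then $h\le\Phi_c(h)\le_{n+1}\Phi_c(k)\le k$. Apply Lemma 3(ii). ∎

### A total supersolution

**Lemma 5.** *Every $d:Y\rightsquigarrow FY$ has a total supersolution $p:Y\rightsquigarrow W$ such that $r\circ p$ is a solution.*

*Proof.* We construct the law of the tree generated by $d$, with a leaf $\bot$ wherever $d$ fails. Put

$$\Psi(k)(y)=\Phi_d(k)(y)+\bigl(1-|d|(y)\bigr)\,\delta_\bot .$$

If $k$ is total, then $|\Phi_d(k)|=|d|$ by (1), so $\Psi(k)$ is total. By Lemma 3(i), $k=_nk'$ implies $\Psi(k)=_{n+1}\Psi(k')$.

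Define total arrows by $p_0(y)=\delta_\bot$ and $p_{n+1}=\Psi(p_n)$. Then $p_1=_0p_0$, and inductively $p_{n+1}=_np_n$. So for each $y$ and each finite $V\subseteq U$, the marginal of $p_n(y)$ on $\Lambda^V$ is eventually constant in $n$. These eventual marginals form a consistent family.

Kolmogorov's extension theorem [K, Theorem 6.16] says that, for standard Borel $\Lambda$, a consistent family of probability measures on the finite subproducts of $\Lambda^U$ is the family of marginals of a probability measure on $\Lambda^U$. Call this measure $p(y)$.

Each condition in (3) involves at most two coordinates, and so holds $p(y)$-almost surely. Hence $p(y)$ is a probability measure on $W$. For a finite-dimensional cylinder $A$, the function $y\mapsto p(y)(A)$ equals $y\mapsto p_n(y)(A)$ as soon as $n$ exceeds the lengths of the addresses involved. By the π–λ theorem, $p$ is therefore a kernel, and $p=_np_n$ for every $n$.

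It follows that

$$\Psi(p)=_{n+1}\Psi(p_n)=p_{n+1}=_{n+1}p\qquad\text{for all } n.$$

By Lemma 3(ii), $p=\Psi(p)\ge\Phi_d(p)$. Finally $r(\bot)=0$, so (4) gives $r\circ p=r\circ\Phi_d(p)=\Phi_d(r\circ p)$. ∎

### Proof of Theorem 2 for $\mathcal G$

For each $d$, take $p$ from Lemma 5 and define the solution $\tau_d=r\circ p$.

Suppose $Fb\circ c\le d\circ b$. Then $p\circ b$ is a supersolution for $c$, because

$$\Phi_c(p\circ b)=\alpha\circ Fp\circ Fb\circ c\le\alpha\circ Fp\circ d\circ b\le p\circ b .$$

Its mass is $|b|$, since $p$ is total.

Let $h:X\rightsquigarrow Z$ be any subsolution for $c$ with $|h|\le|b|$. By (4), $j\circ h$ is a subsolution, and it has the same mass as $h$. Lemma 4 gives $j\circ h\le p\circ b$. Composing with $r$ yields

$$h\le\tau_d\circ b .$$

Taking $c=d$ and $b=\mathrm{id}$ proves (A). Taking $h=\tau_c$ proves (B). ∎

## 5. Proof of Theorem 1

This section applies to all three monads. The computations for parts 4 and 5 are essentially those of [UH].

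**Part 1** follows from Theorem 2(A).

**Part 2.** If $f$ is a forward simulation, then

$$\tau_c\circ f=\alpha\circ F\tau_c\circ c\circ f\le\alpha\circ F\tau_c\circ Ff\circ d=\Phi_d(\tau_c\circ f).$$

By (A), $\tau_c\circ f\le\tau_d$. Hence $\tau_c\circ s\le\tau_c\circ f\circ t\le\tau_d\circ t$.

**Part 3.** If $b$ is admissible, then $|\tau_c|\le1=|b|$. By (B), $\tau_c\circ s\le\tau_d\circ b\circ s\le\tau_d\circ t$.

**Part 4.** By parts 2 and 3, it suffices to show that $\operatorname{tr}\mathcal X'=\operatorname{tr}\mathcal X$ for every system. We prove $\tau_{Fc}\circ c=\tau_c$.

An arrow $k$ is a solution for $Fc$ exactly when $k=\alpha\circ F(k\circ c)$. In that case $k\circ c$ is a solution for $c$. So $\tau_{Fc}\circ c\le\tau_c$.

Conversely, $k=\alpha\circ F\tau_c$ satisfies $k\circ c=\tau_c$, and is therefore a solution for $Fc$. So $\tau_c=k\circ c\le\tau_{Fc}\circ c$.

**Part 5.** If $f$ is a forward simulation from $\mathcal X$ to $\mathcal Y$, then

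$$c\circ s\le(c\circ f)\circ t,\qquad Fc\circ(c\circ f)\le F(c\circ f)\circ d .$$

So $c\circ f$ is a forward simulation from $\mathcal X'$ to $\mathcal Y$.

If $b$ is a backward simulation from $\mathcal X$ to $\mathcal Y$, then

$$(d\circ b)\circ s\le d\circ t,\qquad F(d\circ b)\circ c\le Fd\circ(d\circ b).$$

So $d\circ b$ is a backward simulation from $\mathcal X$ to $\mathcal Y'$. It is admissible when $b$ and $d$ are. ∎

**Remark.** Theorem 2(B) applies to systems that parts 2 and 3 of Theorem 1 do not. In case $\mathcal G$, let $X$ and $Y$ be single points and let $\Sigma$ be a single nullary letter. All arrows are then numbers in $[0,1]$, and $Ff=1$ for every $f$. Take $s=d=1$ and $t=c=\tfrac12$. There is no forward simulation. The only backward simulation is $b=\tfrac12$, which is not total but satisfies $|\tau_c|=|b|$.

## References

- **[C]** C. Cîrstea. Generic infinite traces and path-based coalgebraic temporal logics. *Electron. Notes Theor. Comput. Sci.* 264(2), 2010.
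- **[GV]** W. O. D. Griffioen and F. W. Vaandrager. A theory of normed simulations. arXiv:cs/0007030.
- **[H]** I. Hasuo. Generic forward and backward simulations. *CONCUR 2006*.
- **[J]** B. Jacobs. Trace semantics for coalgebras. *Electron. Notes Theor. Comput. Sci.* 106, 2004.
- **[K]** O. Kallenberg. *Foundations of Modern Probability*, 2nd edition. Springer, 2002.
- **[KK]** H. Kerstan and B. König. Coalgebraic trace semantics for continuous probabilistic transition systems. *Log. Methods Comput. Sci.* 9(4:16), 2013.
- **[LV]** N. Lynch and F. Vaandrager. Forward and backward simulations, I: Untimed systems. *Inform. and Comput.* 121:214–233, 1995.
- **[P]** M. Peressotti. Infinite traces by finality: a sheaf-theoretic approach. arXiv:2507.22536, 2025.
- **[S]** C. Schubert. Terminal coalgebras for measure-polynomial functors. *TAMC 2009*.
- **[UH]** N. Urabe and I. Hasuo. Coalgebraic infinite traces and Kleisli simulations. *Log. Methods Comput. Sci.* 14(3:15), 2018. arXiv:1505.06819. Earlier version in *CALCO 2015*.
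- **[UH2]** N. Urabe and I. Hasuo. Generic forward and backward simulations III: Quantitative simulations by matrices. *CONCUR 2014*.
- **[USH]** N. Urabe, S. Shimizu and I. Hasuo. Coalgebraic trace semantics for Büchi and parity automata. *CONCUR 2016*. arXiv:1606.09399.
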